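# Single-Shot Spin Isotropy in Noisily Driven Spinor Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a radio-frequency field and a fluctuating bias field together randomize the spin texture of a spin-1 condensate in each individual run. The fluctuation is modeled as a sinusoid of arbitrarily small, nonzero linewidth. Under the local spin dynamics, the texture in the bulk of a trapped cloud converges exponentially to the Haar distribution from any initial state, provided that the Rabi frequency, quadratic Zeeman energy, spin interaction and modulation amplitude are nonzero. All four conditions are necessary, none has a threshold, and approximate isotropy survives weak damping for all time. With kinetic energy included, we prove that a large cloud becomes nearly isotropic within a logarithmic time, that a uniform condensate is unstable at every wavelength, and that the lattice equation relaxes to Haar-random textures at any hopping strength. For weak interactions, the Lyapunov exponent is fixed by the lifetime of a two-atom spin singlet.

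## I. Introduction

A statistical description of turbulence needs a stationary state, and few driven fluids have one that can be identified from the equations of motion. Spinor Bose-Einstein condensates (BECs) are good candidates because a spatially uniform field can stir them through their spin.

Hong *et al.* [1] observed stationary turbulence in a spin-1 BEC under a radio-frequency (RF) field. For Rabi frequencies of roughly 50–500 Hz, the spin populations were 1/3 along every measured axis. Their simulations showed that magnetic field fluctuations are essential, but they left the mechanism open. Jung *et al.* [2] found numerically that the texture resembles the Haar ensemble. Kim *et al.* [3] traced this to chaos in the local spin dynamics [4] and observed a threshold in the detuning. Recent simulations with periodic modulation [5] reach the Haar second moment above a threshold amplitude and fail to reach it at certain larger amplitudes. Energy spectra are studied in Ref. [6]. The evidence for isotropy is thus experimental or numerical, and it covers finite times and limited parameter ranges.

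In this paper, we prove spin isotropy in a stronger form. The entire distribution of spin states becomes Haar random, exponentially fast, in every bulk region of a single cloud and for all nonzero values of the parameters. The key estimate shows that spins at slightly different densities become independent even though they feel the same noise. We then include the kinetic energy and compute the Lyapunov exponent at weak interaction.

The proofs use established methods: the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith [7], Furstenberg-type invariance arguments [8], the two-point approach to almost sure mixing [9], Lie brackets for inhomogeneous ensembles [10], and corrector expansions [11]. Ergodicity of a scalar lattice equation with noise on every site is treated in Ref. [12]. Here one scalar noise acts identically on all atoms.

## II. Spinor superfluid forced by a noisy spin rotation

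We set $\hbar=1$ and fix a unit of frequency. The Gross-Pitaevskii equation (GPE) of Ref. [1] is

$$
i\partial_t\Psi=\Big[-\frac{\nabla^2}{2m}+V+c_0n+c_2n\,\mathbf f\cdot\mathbf F+H_s\Big]\Psi,\qquad H_s=-\delta(t)F_z+qF_z^2-\Omega F_x, \tag{1}
$$

where $\Psi=\sqrt n\,\zeta$, $\zeta^\dagger\zeta=1$ and $\mathbf f=\zeta^\dagger\mathbf F\zeta$. We take

$$
\delta(t)=\bar\delta+D\sin\varphi_t,\qquad d\varphi_t=\nu\,dt+\sqrt{2\kappa}\,dW_t , \tag{2}
$$

with $W$ a Brownian motion. For $\kappa=0$ this is the modulation used in Refs. [1,3,5]. We assume throughout that

$$
\Omega\,q\,c_2\,D\neq0,\qquad \kappa>0 . \tag{3}
$$

The linewidth $\kappa$ may be arbitrarily small, and $\bar\delta$ and $\nu$ are arbitrary. A *shot* is one realization of $W$, and $\mathbb E$ averages over shots.

Without the kinetic term, the density is frozen and each point obeys the local dynamics of Refs. [3,5],

$$
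i\dot\zeta=[H_s+g\,\mathbf f\cdot\mathbf F]\zeta,\qquad g=c_2n(\mathbf r). \tag{4}
$$

Up to a phase, $\zeta$ lies in $M=\mathbb{CP}^2$, which carries the Fubini-Study distance $d$ and the Haar measure. For a function $a$ on $M$ with Haar mean $\bar a$, one shot yields in a region $B$ the value

$$
\langle a\rangle_t=\frac{\int_B n\,a(\zeta)\,d\mathbf r}{\int_B n\,d\mathbf r}.
$$

The populations $\eta_{0\alpha}$ of $m_F=0$ along an axis $\alpha$ are of this form, with $\bar a=1/3$. The distinction between shots and their average matters. For $c_2=0$, a uniform texture stays uniform in every shot, however random its average becomes.

The separation of two spins is $\rho=[d(\zeta,\zeta')^2+(g-g')^2]^{1/2}$. We call $B$ *admissible* if $g$ ranges there over a compact interval $I$ not containing zero, and two atoms drawn independently from $B$ initially satisfy

$$
\mathrm{Prob}(\rho<s)\le Ks^\beta\quad\text{for all } s>0 \tag{5}
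$$

with some $K,\beta>0$. In a two-dimensional Thomas-Fermi cloud, every region of positive area that stays away from the edge is admissible with $\beta=1$, whatever the texture. A uniform gas is admissible if its initial spins have a bounded probability density on $M$.

Constants $C,c$ may change from line to line. They depend on the model parameters and the region, but not on time or the shot.

## III. Results and discussion

### A. Spin-isotropic turbulence

**Theorem 1.** *For the local dynamics (4) with $g,g'\in I$, the following hold.*

*(a) The largest Lyapunov exponent $\lambda(g)$ is positive.*

*(b) There are $C,p,\Gamma>0$ such that, for all $g,g'$, all initial states with separation $\rho_0>0$ and all $\varphi_0$,*

$$
\big\|\mathrm{Law}(\zeta_t,\zeta_t')-\mathrm{Haar}\otimes\mathrm{Haar}\big\|_{\rm TV}\le C\rho_0^{-p}e^{-\Gamma t}. \tag{6}
$$

*(c) In an admissible region, every bounded $a$ satisfies*

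$$
\mathbb E\,|\langle a\rangle_t-\bar a|^2\le C\|a\|_\infty^2e^{-\Gamma_1t},\qquad \Gamma_1=\frac{\beta\Gamma}{p+\beta}. \tag{7}
$$

*For Lipschitz $a$, almost every shot has $|\langle a\rangle_t-\bar a|=O(e^{-\Gamma_1t/4})$.*

The proof is in Appendixes A–C. Part (c) covers the populations along all axes [1], the second moment studied in Refs. [3,5], and all higher moments. By part (b), two spins with separation $\rho_0$ decorrelate within a time of order $\ln(1/\rho_0)$. The inhomogeneity of the trap is therefore a sufficient seed, and no initial fluctuations are needed.

None of the four factors in Eq. (3) can be dropped:

- If $c_2=0$, every uniform texture remains uniform.
- If $\Omega=0$ or $q=0$, the uniform $m_F=0$ texture remains uniform, with $\mathbf f=0$.
- If $D=0$, a texture made of local ground states does not move.

### B. Long-lived stationary state

When Eq. (5) holds through the densities alone, Eq. (7) is uniform in the initial texture. This makes isotropy stable against dissipation.

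**Corollary.** *Suppose that Eq. (5) holds with $|g-g'|$ in place of $\rho$. Add to the velocity of each spin any term that depends only on the past of the noise and has atom-averaged magnitude at most $\gamma<1$. Then there are $c,\alpha>0$ such that, for Lipschitz $a$,*

$$
\mathbb E|\langle a\rangle_t-\bar a|\le C\gamma^{\alpha}\qquad\text{for all } t\ge c\ln(1/\gamma).
$$

*Proof.* Restart Eq. (4) from the actual texture at time $t-T$. Grönwall's inequality and Eq. (7) bound the error by $C(\gamma e^{C'T}+e^{-\Gamma_1T/2})$. Choose $T=\ln(1/\gamma)/(2C')$. ∎

The added term can describe spin relaxation or weak coupling between neighboring spins at fixed density.

### C. Role of kinetic energy

We now return to Eq. (1). Let $\xi_s$ be the spin healing length at peak density.

**Theorem 2.**

*(a) Trapped cloud. In two dimensions, let $V(\mathbf r)=V_0(\mathbf r/R)$ and $\Psi(\mathbf r,0)=\Psi_0(\mathbf r/R)$. Assume that $V_0$ and its first two derivatives are bounded, and that $\Psi_0$ is in the Sobolev space $H^2$. Let $B$ be admissible for $\Psi_0$. For large $R$ and Lipschitz $a$, the average over the region $RB$ obeys*

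$$
\mathbb E|\langle a\rangle_t-\bar a|\le C\big(e^{-\Gamma_1t/2}+\xi_s/R\big),\qquad 0\le t\le c\ln(R/\xi_s),
$$

*with $C,c>0$ independent of $R$.*

*(b) Uniform gas. For $V=0$, the linearization about any uniform solution with $n>0$ has a positive largest Lyapunov exponent at every wave vector $\mathbf k\ne0$, almost surely.*

*(c) Lattice. Replace the kinetic term by nonzero real hoppings on the bonds of any connected graph with $L$ sites. Let $\varphi_0$ be uniform and independent of the initial field. If the initial field has a probability density on the sphere of fixed atom number, its law converges, on every measurable set, to the uniform measure on that sphere.*

The proof is in Appendix D. By (a), the GPE itself turns a smooth polar condensate into a texture whose anisotropy is bounded by a power of $\xi_s/R$. By (b), kinetic energy cannot stabilize the uniform state at any wavelength.

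In the limit state of (c), the $L$ spinors are independent and Haar distributed. The population along any axis follows a Beta$(L,2L)$ law, with mean $1/3$ and shot-to-shot variance $2/[9(3L+1)]$. This is an infinite-temperature state, so on the lattice a condensate can persist indefinitely only if energy is removed.

### D. Driving strength dependence

Let $U_t$ be the single-atom propagator of $H_s$, with $\varphi_0$ uniform, and let $|s\rangle$ be the spin singlet of two atoms. Define

$$
\Pi(t)=\mathbb E\,|\langle s|U_t\otimes U_t|s\rangle|^2,\qquad \tau_s=\int_0^\infty\Big[\Pi(t)-\frac16\Big]dt .
$$

**Theorem 3.** *For the local dynamics, the following hold.*

*(a) The time $\tau_s$ is positive and finite. As $g\to0$ with the drive fixed,*

$$
\lambda(g)=\tfrac23\,g^2\tau_s+O(|g|^3). \tag{8}
$$

*(b) For $q,g>0$ and the initial state $m_F=0$,*

$$
1-\eta_{0z}(t)\le\Omega^2t^2,\qquad \mathbb E\,\eta_{0x}(t)\le C\,\frac{1+t}{|\Omega|}, \tag{9}
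$$

*with $C$ independent of $\Omega$.*

The proof is in Appendix E. Equation (8) reduces the rate of chaos to a linear two-atom problem.

Equation (9) reconciles Theorem 1 with the window observed in Ref. [1]. A weak drive leaves the gas in the easy-axis state for a time at least of order $1/|\Omega|$. A strong drive keeps $\eta_{0x}$ small for a time at least of order $|\Omega|$. These are the behaviors seen on the two sides of the window. In the undamped local model, the window is thus a finite-time crossover. For $\kappa>0$, the same is true of the thresholds in detuning and amplitude found in Refs. [3,5].

## IV. Conclusion

We have proved that a spin-1 condensate driven by an RF field and one noisy bias field develops a Haar-random texture in each shot. For the local dynamics, the convergence is exponential and the conditions on $\Omega$, $q$, $c_2$ and $D$ are necessary and sufficient.

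The results have three limits. They require $\kappa>0$, so they do not cover an exactly periodic drive. The rate $\Gamma$ is not explicit, so they do not predict the measured edges of the window. Finally, isotropy at all times is proved for the local and lattice models, but only up to logarithmic times for the continuum GPE. Its stationary state in contact with a thermal cloud remains an open problem.

## Appendix A: Motions generated by the drive

We use the Cartesian spin basis, in which $|\mathbf f|^2=1-|\Theta_\zeta|^2$ with $\Theta_\zeta=\zeta^{\mathsf T}\zeta$.

Under SU(3), $L^2(M)=\bigoplus_k\mathcal V_k$, where the $\mathcal V_k$ are irreducible, inequivalent and of dimension $(k+1)^3$. The sum $\mathcal V_0\oplus\dots\oplus\mathcal V_k$ consists of the polynomials of degree $k$ in each of $\zeta$ and $\zeta^*$. The function $w=|\mathbf f|^2-\frac12$ has mean zero and is rotation invariant. Since $\mathcal V_1$ contains no rotation invariant, $w\in\mathcal V_2$.

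For fields $\psi_j=\sqrt{n_j}\,\zeta_j$ on $L$ sites, write

$$
H=H_{\rm inv}+\sum_j\psi_j^\dagger(qF_z^2-\Omega F_x-\bar\delta F_z)\psi_j+\frac{c_2}{2}\sum_jn_j^2w(\zeta_j),
$$

where the SU(3)-invariant part $H_{\rm inv}$ contains the hopping, trap and spin-independent interaction. Let $Y$ be the Hamiltonian vector field of $H$, and $X$ that of $-D\sum_j\psi_j^\dagger F_z\psi_j$. The Markov semigroup $P_t$ has generator

$$
\mathcal L=\kappa\partial_\varphi^2+\nu\partial_\varphi+Y+\sin\varphi\,X .
$$

We use the same symbols for the induced motions of pairs and tangent vectors. Let $\mathfrak g$ be the smallest Lie algebra that contains $X$ and is closed under brackets with $Y$.

**Lemma 1.** *The algebra $\mathfrak g$ contains the Hamiltonian fields of*

$$
\sum_jn_j^2u(\zeta_j)\quad(u\in\mathcal V_2),\qquad \sum_jn_j^{2l}\,\psi_j^\dagger A\psi_j\quad(l=0,1,2,\dots),
$$

*for every traceless Hermitian $A$.*

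*Proof.* Spin rotations commute with $H_{\rm inv}$ and $w$. The bracket of $F_z$ with $H$ therefore gives $\Omega F_y$, and that of $F_y$ with $F_z$ gives $F_x$. The bracket of $F_x$ with $H$ gives $q(F_yF_z+F_zF_y)$, up to a multiple of $F_y$. The five quadrupoles are irreducible under rotations, so $\mathfrak g\supset\mathfrak{su}(3)$. This is the case $l=0$, and it holds even if $c_2=0$.

Next, bracket $H$ with $\mathfrak{su}(3)$ and subtract the one-body terms. This gives $\sum_jn_j^2u(\zeta_j)$ for some nonzero $u\in\mathcal V_2$, and irreducibility gives all of $\mathcal V_2$.

On one site, the Poisson bracket satisfies $\{n^iu,n^ju'\}=n^{i+j-1}\{u,u'\}_M$. The span of $\{\mathcal V_2,\mathcal V_2\}_M$ is SU(3) invariant, so it is a sum of spaces $\mathcal V_k$. For $a\in\mathcal V_1$ we have $\int a\{u,u'\}=\int u'\{a,u\}$, which is nonzero when $u'=\{a,u\}\ne0$. Hence the span contains $\mathcal V_1$, which is the case $l=1$. Higher $l$ follow from $[\mathfrak{su}(3),\mathfrak{su}(3)]=\mathfrak{su}(3)$. ∎

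Without hopping, Lemma 1 supplies the fields $gX_u$ and $g^{2l}X_A$ on $M$, where $X_u$ and $X_A$ are generated by $u$ and $\zeta^\dagger A\zeta$. It follows that $\mathfrak g$ spans the tangent space in three settings.

**(i) Unit tangent vectors.** SU(3) is transitive on the unit tangent bundle $SM$.

**(ii) Pairs with $\rho>0$.** If $g\ne g'$, the fields $(X_A,X_A)$ and $(g^2X_A,g'^2X_A)$ move the two spins independently. If $g=g'$ and $\zeta\ne\zeta'$, consider the Hamiltonian $a(\cdot)\,(1-|\langle\zeta'|\cdot\rangle|^2)$, where $a\in\mathcal V_0\oplus\mathcal V_1$ and $a(\zeta)=0$. It lies in $\mathcal V_0\oplus\mathcal V_1\oplus\mathcal V_2$. Its differential is arbitrary at $\zeta$ and zero at $\zeta'$. Exchanging the two spins gives the remaining directions.

**(iii) Variations including $g$.** The linearized flow on $M\times I$ acts on vectors $(z,\sigma)\in TM\times\mathbb R$ and conserves $\sigma$. At $\sigma=1$ it is an affine flow on $TM$. The field $g^{2l}X_A$ lifts to $g^{2l}X_A^{\rm tan}+2lg^{2l-1}X_A^{\rm vert}$, where $X_A^{\rm tan}$ is the usual tangent lift and $X_A^{\rm vert}$ translates $z$ by $X_A$. The cases $l=0,1$ span all directions.

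Brackets of $\partial_\varphi$ with the drift give $\cos\varphi\,X$ and $\sin\varphi\,X$, so the parabolic Hörmander condition holds wherever $\mathfrak g$ spans. Under this condition [13], stationary measures have smooth densities. Transition probabilities also have smooth densities, with bounds locally uniform in the parameters, and so depend continuously on the parameters.

**Lemma 2.** *Suppose that $X$ and $Y$ preserve a smooth probability measure on a compact manifold. For smooth $O$, let $O_0$ be a weak $L^2$ limit point of $P_tO$ as $t\to\infty$, and put $O_s=P_sO_0$. Then, as distributions,*

$$
\partial_\varphi O_s=0,\qquad \partial_sO_s=YO_s,\qquad UO_s=0\quad(U\in\mathfrak g).
$$

*If $\mathfrak g$ spans on a connected open set of full measure, $P_tO$ converges weakly to its mean for every $O\in L^2$.*

*Proof.* Since $\frac{d}{dt}\|P_tO\|^2=-2\kappa\|\partial_\varphi P_tO\|^2$, the last norm is square integrable in time. Hence $\partial_\varphi O_s=0$. The equation $\partial_sO_s=YO_s+\sin\varphi\,XO_s$ then forces $XO_s=0$.

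The fields that annihilate every $O_s$ form a Lie algebra. It is closed under brackets with $Y$, because $[Y,U]O_s=-\partial_sUO_s=0$, so it contains $\mathfrak g$. If $\mathfrak g$ spans, every limit point is constant and equals the conserved mean. Smooth functions are dense in $L^2$, which gives the last claim. ∎

## Appendix B: Exponential separation

Represent a unit tangent vector by $v\in\mathbb C^3$ with $\zeta^\dagger v=0$. Up to a phase, the nonlinear term in Eq. (4) is $-g\Theta_\zeta\zeta^*$. Linearizing it gives the logarithmic stretching rate

$$
Q=-g\,\mathrm{Im}(\Theta_\zeta\Theta_v^*). \tag{B1}
$$

A linear map of $\mathbb R^N$ with unit determinant acts on directions with Jacobian equal to the stretch raised to the power $-N$. On $SM$ we therefore have $\mathrm{div}\,X=0$ and $\mathrm{div}\,Y=-4Q$.

By (i), any stationary measure of $(\varphi,\zeta,v)$ has a smooth density $G$. Multiply $\mathcal L^*G=0$ by $\ln(G+s)$, integrate by parts and let $s\downarrow0$. This gives the identity of Ref. [7],

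$$
4\int QG=\kappa\int_{G>0}\frac{(\partial_\varphi G)^2}{G}. \tag{B2}
$$

If the right side vanishes, $G$ is independent of $\varphi$. Then $\mathcal L^*G=0$ says that $X$ and $Y$ separately preserve the measure. So does $\mathfrak g\supset\mathfrak{su}(3)$, and $G$ is constant. This requires $\mathrm{div}\,Y=0$, contradicting Eq. (B1). Thus every stationary measure has positive mean stretching.

**Lemma 3.** *Consider either linearized flow, on $TM$ or on $TM\times\mathbb R$. If every stationary measure of its direction process has positive mean stretching for each $g\in I$, there are $T,p>0$ and $\theta<1$ such that*

$$
\mathbb E\ln|v_T|\ge1,\qquad \mathbb E|v_T|^{-p}\le\theta
$$

*for all $g\in I$ and all initial data with $|v_0|=1$.*

*Proof.* Suppose that the first bound fails for every $T$. Choose $T_k\to\infty$ and violating initial data, with $g_k$ convergent. By compactness, a subsequence of the laws averaged over $[0,T_k]$ converges to a stationary measure. Its mean stretching is at most zero, a contradiction.

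Since $|\ln|v_T||\le CT$ in every shot, we have $\mathbb E|v_T|^{-p}\le1-p+O(p^2)$. The second bound follows for small $p$. ∎

Applying Lemma 3 on $TM$ and iterating gives $\lambda\ge1/T$, which proves Theorem 1(a). It also shows that the derivative $\Phi_t'$ of the flow satisfies $\|\Phi_t'\|\to\infty$ in probability.

We now verify the hypothesis of Lemma 3 on $TM\times\mathbb R$. Stationary measures carried by $\sigma=0$ were treated above. Any other would give a stationary probability measure for the affine flow

$$
z_t=\Phi_t'z_0+b_t ,
$$

and by (iii) this measure has a density. Condition on $(\varphi_0,\zeta_0)$ and the noise, which determine $\Phi_t'$ and $b_t$. The event $|z_t|\le K_1$ confines $z_0$ to a slab of width $2K_1/\|\Phi_t'\|$. The conditional law of $z_0$ has a density, so the probability of this event tends to zero.

By stationarity, $|z|\le K_1$ then has probability zero for every $K_1$, which is impossible. Lemma 3 therefore holds for the vectors $(z,\sigma)$ as well.

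## Appendix C: Decorrelation in a single shot

Because $\delta(t)$ is bounded, the first two derivatives of the flow over a fixed time have deterministic bounds. In particular,

$$
e^{-Ct}\rho_0\le\rho_t\le e^{Ct}\rho_0,
$$

and for a close pair, $\rho_T=|(z_T,\sigma)|\,[1+O(\rho_0)]$. We use Lemma 3 for small $\rho_0$ and the lower bound otherwise. This gives

$$
\mathbb E\,\rho_T^{-p}\le\theta_1\rho_0^{-p}+C_1,\qquad\theta_1<1, \tag{C1}
$$

uniformly in $g,g'\in I$.

Let $\pi_t(\omega,\omega')$ be the transition density of $\omega=(\varphi,\zeta,\zeta')$ relative to the uniform measure, which is invariant. By (ii) and the bounds on $\rho_t$, the functions $\pi_1(\omega,\cdot)$ and $\pi_1(\cdot,\omega')$ are smooth and compactly supported in $\{\rho>0\}$. Both have integral one. The set $\{\rho>0\}$ is connected, so Lemma 2 gives

$$
\pi_{t+2}(\omega,\omega')=\langle\pi_1(\omega,\cdot),P_t\pi_1(\cdot,\omega')\rangle\longrightarrow1 .
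$$

Scheffé's lemma turns this into convergence in total variation. That distance is nonincreasing in $t$ and continuous in $(\omega,g,g')$. By Dini's theorem, the convergence is uniform on each compact set $\{\rho\ge r\}$.

Composing once more with the bounded kernel $\pi_1$, we obtain, for all sufficiently large $t$,

$$
\pi_t(\omega,\omega')\ge\tfrac12\quad\text{whenever }\rho(\omega),\rho(\omega')\ge r, \tag{C2}
$$

uniformly in $g,g'$.

We use Harris' theorem in the following form [14]. Suppose that a Markov kernel $P$ and a function $\mathcal U\ge0$ satisfy $P\mathcal U\le\theta_1\mathcal U+C_2$ with $\theta_1<1$. Suppose also that $P(\omega,\cdot)\ge\alpha\mu$ on $\{\mathcal U\le R_1\}$, for a probability measure $\mu$, some $\alpha>0$ and some $R_1>2C_2/(1-\theta_1)$. Then $P$ has a unique invariant law, and $P^k(\omega,\cdot)$ lies within $C[1+\mathcal U(\omega)]\theta_2^k$ of it in total variation. The constants $C$ and $\theta_2<1$ depend only on $\theta_1,C_2,R_1,\alpha$.

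Take $\mathcal U=\rho^{-p}$ and $P=P_{jT}$. Iterating Eq. (C1) gives the first hypothesis for every $j$, with $C_2=C_1/(1-\theta_1)$. For small $r$ and large $j$, Eq. (C2) gives the second. This proves Eq. (6).

For part (c), assume $\bar a=0$. Then $\mathbb E\langle a\rangle_t^2$ is the average of $\mathbb E[a(\zeta_t)a(\zeta_t')]$ over pairs of atoms. Splitting the pairs at $\rho_0=s$ gives

$$
\mathbb E\langle a\rangle_t^2\le\|a\|_\infty^2\big(Ks^\beta+Cs^{-p}e^{-\Gamma t}\big).
$$

The choice $s=e^{-\Gamma t/(p+\beta)}$ yields Eq. (7).

At the times $t_k=(4/\Gamma_1)\ln k$, Chebyshev's inequality gives $\mathrm{Prob}(|\langle a\rangle_{t_k}|>1/k)\le C/k^2$. By the Borel-Cantelli lemma, only finitely many of these events occur. For Lipschitz $a$, the average changes by $O(1/k)$ between $t_k$ and $t_{k+1}$. This completes the proof of Theorem 1. ∎

## Appendix D: Gross-Pitaevskii dynamics

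### 1. Trapped cloud

In the variable $\mathbf r/R$, the kinetic term is $-\varepsilon\nabla^2$ with $\varepsilon=1/(2mR^2)\propto(\xi_s/R)^2$. Let $\Psi^0$ solve the equation with $\varepsilon=0$. Its density is constant in time, and its spinor obeys Eq. (4). Put $\Delta=\Psi-\Psi^0$.

The cubic nonlinearity has $H^2$ norm at most $C\|\Psi\|_\infty^2\|\Psi\|_{H^2}$, and the kinetic propagator is unitary on $H^2$. As long as $\|\Delta\|_\infty\le1$, Grönwall's inequality therefore gives

$$
\|\Psi\|_{H^2}+\|\Psi^0\|_{H^2}\le Ce^{Ct}.
$$

On the same interval,

$$
\frac{d}{dt}\|\Delta\|_2\le C\|\Delta\|_2+\varepsilon\|\nabla^2\Psi^0\|_2 ,
$$

so $\|\Delta\|_2\le C\varepsilon e^{Ct}$. Agmon's inequality then gives

$$
\|\Delta\|_\infty\le C\|\Delta\|_2^{1/2}\|\Delta\|_{H^2}^{1/2}\le C\varepsilon^{1/2}e^{Ct}.
$$

For small $\varepsilon$ and a small enough $c$, the assumption $\|\Delta\|_\infty\le1$ thus persists up to $t=c\ln(1/\varepsilon)$, with $\|\Delta\|_2\le C\varepsilon^{1/2}$. For Lipschitz $a$, the densities $n\,a(\zeta)$ of the two solutions differ by at most $C(|\Psi|+|\Psi^0|)|\Delta|$. Their averages therefore differ by $O(\varepsilon^{1/2})$, and Eq. (7) proves Theorem 2(a). ∎

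### 2. Uniform gas

Let $\psi(t)$ be the uniform solution, with $|\psi|^2=n$. A perturbation $u(t)\cos(\mathbf k\cdot\mathbf r)$ obeys the linearized one-site equation with an extra term $\varepsilon_ku$, where $\varepsilon_k=k^2/2m$. This flow on $\mathbb C^3=\mathbb R^6$ has determinant one, so its largest exponent satisfies $\lambda_k\ge0$.

SU(3) is transitive on the sphere $|\psi|^2=n$. Hence $(\varphi,\psi)$ has smooth transition densities and, by Lemma 2, a unique stationary law. Thus $\lambda_k$ is almost surely constant and independent of the initial state. Suppose that $\lambda_k=0$.

Add an independent diffusion of strength $\kappa'$ to the direction $u/|u|$. The resulting process has a smooth stationary density $G$. Let $Q$ now denote the stretching rate of $u$. The derivation of Eq. (B2), with the Cauchy-Schwarz inequality, gives

$$
\kappa\|\partial_\varphi G\|_1^2\le6\int QG .
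$$

As $\kappa'\to0$, a subsequence converges weakly to a stationary measure $\mu$ of the original process, and $\int Q\,d\mu\le\lambda_k=0$. Hence $\mu$ is independent of $\varphi$, and it is invariant under $X$, $Y$ and their brackets.

The term $\varepsilon_ku$ commutes with SU(3). The first two steps of Lemma 1 therefore show that $\mu$ is invariant under SU(3) and under the linearized flows of the Hamiltonians in $n^2\mathcal V_2$.

By SU(3) invariance, the conditional laws $\mu_\psi$ of the direction are all images of one law. They depend continuously on $\psi$, so each invariance holds at every $\psi$. We reach a contradiction in three steps.

1. At $\psi=(\sqrt n,0,0)$, the Hamiltonian $\mathrm{Re}(\psi_1^2\psi_2^{*2})\in n^2\mathcal V_2$ fixes $\psi$, $u_1$ and $u_3$, and acts hyperbolically on $u_2$. By Poincaré recurrence, $\mu_\psi$ is carried by $\{u_2=0\}\cup\{u_1=u_3=0\}$. It is also invariant under SU(2) acting on $(u_2,u_3)$, which forces $u_2=u_3=0$. Thus $u=s\psi$ with $s\in\mathbb C$, almost surely.

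2. Under a homogeneous quartic Hamiltonian, scaling and phase symmetry show that $s\psi$ evolves into $s\psi(t)+2t\,(\mathrm{Re}\,s)\,\dot\psi(t)$. For the Hamiltonian above, $\dot\psi\notin\mathbb C\psi$ at almost every point. Invariance therefore forces $\mathrm{Re}\,s=0$.

3. The set $\{u\in i\mathbb R\psi\}$ is preserved by the one-site linearization. The extra term gives $u=i\psi$ the velocity $\varepsilon_k\psi$, which is transverse to this set. So $\mu$ is not invariant under $Y$.

This contradiction proves Theorem 2(b). ∎

### 3. Lattice

The uniform measure on the sphere is invariant, so Lemma 2 applies. Consider a point at which the $n_j$ are positive and distinct, and fix a site $k$. Choose a polynomial $h$ with $h(n_j^2)=\delta_{jk}$ and $h'(n_j^2)=0$ for all $j$. By Lemma 1, the field of $\sum_jh(n_j^2)\psi_j^\dagger A\psi_j$ belongs to $\mathfrak g$. At the chosen point it equals $-iA\psi_k$ on site $k$ and vanishes on the other sites.

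Thus $\mathfrak g$ spans all directions at fixed densities, on an open set of full measure. Every limit $O_s$ is therefore a function of the densities alone, and so is the distribution $\partial_sO_s=YO_s$. With hoppings $J_{jk}$,

$$
YO_s=-2\sum_{j<k}J_{jk}\,\mathrm{Im}(\psi_j^\dagger\psi_k)\,(\partial_{n_j}-\partial_{n_k})O_s .
$$

Different bonds contribute different nonconstant Fourier modes in the site phases. Hence $(\partial_{n_j}-\partial_{n_k})O_s=0$ on every bond. The graph is connected, so $O_s$ is constant.

It follows that $P_tO$ converges weakly to its mean for every $O\in L^2$. Taking $O$ to be an indicator function and approximating the initial density in $L^1$ by bounded densities proves Theorem 2(c). ∎

## Appendix E: Weak interaction and extreme driving

### 1. Lyapunov exponent

On the space of $(\varphi,\zeta,v)$, write $\mathcal L=\mathcal L_0+gZ$ and $Q=gQ_1$. The operator $\mathcal L_0$ acts on $SM$ through SU(3). On functions of $\varphi$ with values in a finite-dimensional SU(3)-invariant function space, it is an elliptic system on the circle, so its semigroup $P^0_t$ is compact. By Lemma 2, this semigroup then decays exponentially on functions of mean zero.

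The function $Q_1$ has mean zero and lies in such a space. The field $Z$ maps each such space into another, since $w\in\mathcal V_2$. We can therefore define the smooth correctors

$$
\chi_1=\int_0^\infty P_t^0Q_1\,dt,\qquad \chi_2=\int_0^\infty P^0_t(Z\chi_1-\Lambda)\,dt,\qquad\Lambda=\int Z\chi_1 .
$$

They satisfy

$$
Q+\mathcal L(g\chi_1+g^2\chi_2)=g^2\Lambda+g^3Z\chi_2 .
$$

By Itô's formula, the logarithmic growth of any tangent vector is $[g^2\Lambda+O(|g|^3)]t$, plus a bounded term and a martingale that is almost surely $o(t)$. Hence $\lambda=g^2\Lambda+O(|g|^3)$. Since $\mathrm{div}\,Z=-4Q_1$,

$$
\Lambda=4\int\chi_1Q_1=4\int_0^\infty\langle Q_1,P_t^0Q_1\rangle\,dt .
$$

On the six-dimensional symmetric two-atom space, put $\Sigma=|s\rangle\langle s|-\frac16$. Because $\Theta_\zeta=\sqrt3\,\langle s|\zeta\zeta\rangle$, Eq. (B1) becomes $Q_1=-3\,\mathrm{Im}\langle vv|\Sigma|\zeta\zeta\rangle$.

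Operators on this space decompose under SU(3) as $\mathbf1\oplus\mathbf8\oplus\mathbf{27}$. Both $\Sigma$ and the unit-norm operator $|\zeta\zeta\rangle\langle vv|$ have vanishing one-body partial traces, so they lie in $\mathbf{27}$. Let $\Sigma_t=(U_t\otimes U_t)^\dagger\Sigma(U_t\otimes U_t)$. Averaging over the phase of $v$ and using Schur orthogonality gives

$$
\langle Q_1,P_t^0Q_1\rangle=\frac92\cdot\frac{\mathbb E\,\mathrm{tr}(\Sigma\Sigma_t)}{27}=\frac16\Big[\Pi(t)-\frac16\Big].
$$

Thus $\Lambda=\frac23\tau_s$, which is Eq. (8).

Finally, $\Lambda=4\kappa\int(\partial_\varphi\chi_1)^2$. If this vanished, we would have $X\chi_1=0$ and $Y_0\chi_1=-Q_1$, where $Y_0$ is $Y$ at $g=0$. Since $Q_1$ is rotation invariant, the first step of Lemma 1 would show in turn that $F_y$, $F_x$ and all of $\mathfrak{su}(3)$ annihilate $\chi_1$. Then $\chi_1$ would be constant and $Q_1=0$, which is false. So $\tau_s>0$. ∎

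### 2. Weak and strong driving

Let $E_z=q(1-\eta_{0z})+\frac g2|\mathbf f|^2$, which is initially zero. Only the RF term changes it, and

$$
|\dot E_z|\le2q|\Omega||\zeta_y||\zeta_z|\le2|\Omega|\sqrt{qE_z}.
$$

Hence $E_z\le q\Omega^2t^2$, which gives the first bound in Eq. (9).

Up to a constant, the local energy is $-\Omega f_x+E_x+E'$, where

$$
E_x=\frac q2\eta_{0x}+\frac g2|\mathbf f|^2,\qquad E'=-\delta f_z+\frac q2\zeta^\dagger(F_z^2-F_y^2)\zeta .
$$

The function $E_x$ is initially zero and is invariant under rotations about $x$, while $E'$ averages to zero under these rotations. So $\dot E_x=\{E_x,E'\}$ also averages to zero. It can therefore be written as $\{\chi,f_x\}$, with a smooth $\chi(\varphi,\zeta)$ independent of $\Omega$.

In $\mathcal L(E_x+\chi/\Omega)$ the terms of order one cancel, leaving $O(1/|\Omega|)$. Taking expectations gives $\mathbb E E_x(t)\le C(1+t)/|\Omega|$, and the second bound follows. ∎

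## References

[1] D. Hong, J. Lee, J. Kim, J. H. Jung, K. Lee, S. Kang, and Y. Shin, Phys. Rev. A **108**, 013318 (2023); arXiv:2302.00895.

[2] J. H. Jung, J. Lee, J. Kim, and Y. Shin, Phys. Rev. A **108**, 043309 (2023).

[3] J. Kim, J. Jung, J. Lee, D. Hong, and Y. Shin, *Chaos-assisted turbulence in spinor Bose-Einstein condensates*, arXiv:2403.00524.

[4] M. Rautenberg and M. Gärttner, Phys. Rev. A **101**, 053604 (2020).

[5] J. Kim, M. Jeong, J. Han, and Y. Shin, *Efficient ensemble randomization by tuning chaos in a nonlinear spin-1 system*, arXiv:2605.27448.

[6] J. Lee, J. Kim, D. Lee, and Y. Shin, *Energy spectra and cascade in the spin turbulence of a driven spinor Bose-Einstein condensate*, arXiv:2606.00766.

[7] J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, *A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations*, arXiv:2007.15827.

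[8] F. Ledrappier, Lect. Notes Math. **1186**, 56 (1986); P. H. Baxendale, Probab. Theory Relat. Fields **81**, 521 (1989).

[9] D. Dolgopyat, V. Kaloshin, and L. Koralov, Ann. Probab. **32**, 1 (2004); J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, Ann. Probab. **50**, 241 (2022).

[10] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).

[11] L. Arnold, G. Papanicolaou, and V. Wihstutz, SIAM J. Appl. Math. **46**, 427 (1986).

[12] A. Hannani and S. Olla, *A stochastic thermalization of the discrete nonlinear Schrödinger equation*, arXiv:2109.01389.

[13] L. Hörmander, Acta Math. **119**, 147 (1967); S. Kusuoka and D. Stroock, J. Fac. Sci. Univ. Tokyo Sect. IA **32**, 1 (1985).

[14] M. Hairer and J. C. Mattingly, Prog. Probab. **63**, 109 (2011); arXiv:0810.2777.
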